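\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\uY}{\underline{Y}}

\title{\textbf{Generic uniqueness for quadratic RBSDEs and BSDEs with merely continuous generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
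\maketitle

\begin{abstract}
We show that the classical growth conditions which give existence for one-dimensional backward stochastic differential equations (BSDEs) and reflected BSDEs (RBSDEs) also give uniqueness for a generic terminal value. The generator is fixed and only continuous in $(y,z)$; no Lipschitz, monotonicity or convexity condition is imposed. Every terminal value can be changed on an event of arbitrarily small probability so that the solution becomes unique. This holds for quadratic generators with bounded data, for linearly growing generators with $L^p$ data, and for quadratic generators with data having all exponential moments. In the last two cases, uniqueness holds on a dense $G_\delta$ set, and it fails at no more than countably many points of a generic increasing ray issued from any terminal value. For BSDEs with uniformly continuous generators, the exceptional set is Haar null, and a single noise, which depends only on the modulus of continuity and may have arbitrarily small intensity, restores uniqueness for every terminal value. The proofs rest on a new comparison theorem, in which a rare event replaces the regularity of the generator.\\\\
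\textbf{Keywords:} backward stochastic differential equation; reflection; continuous generator; quadratic growth; generic uniqueness; regularization by noise\\
\textbf{AMS Subject Classification:} 60H10, 60H50, 54E52
\end{abstract}

\section{Introduction}

Consider the one-dimensional backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)ds-\int_t^TZ_s\cdot dB_s,\quad t\in[0,T],
\end{equation}
and its reflected version (RBSDE), due to El Karoui et al.\ \cite{EK}. Existence asks nothing of the generator beyond continuity in $(y,z)$ and a growth condition. This was proved in \cite{LS97} for linear growth, in \cite{K,LS98} for quadratic growth and bounded data, and in \cite{BH06} for quadratic growth and unbounded data; for RBSDEs, see \cite{M,KLQT,BY,EH}. Uniqueness, on the other hand, is obtained from additional structure. This is either a condition of Lipschitz, monotonicity or Osgood type \cite{PP,K,FHT}, or a form of convexity \cite{BH08,DHR,BY,FHT20,FHT25}. For smooth non-convex quadratic generators, Briand and Richou \cite{BR} treat unbounded terminal values which are, up to a bounded term, regular functionals of a diffusion. The gap between the two theories is particularly visible in the work of Zheng \cite{Z}. There, existence holds for a large class of continuous and possibly singular quadratic generators, while uniqueness rests on a $\theta$-domination condition modelled on convexity, or on a locally Lipschitz condition. Some restriction is unavoidable, since $g=\sqrt{|y|}$ and $\xi=0$ give a continuum of solutions (see also \cite{JP,FHT25}).

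Our aim is to show that all these structural conditions can be dropped, at the price of excluding a small set of terminal values. We fix a generator which is merely continuous in $(y,z)\in D\times\R^d$, where $D=\R$ or $D=(0,\infty)$. For bounded data, we assume that
\begin{equation}\label{i1}
g(t,y,z)\geq-u(t)l(y)-f(y)|z|^2,\qquad 1_{\{y\geq c\}}g(t,y,z)\leq u(t)l(y)+f(y)|z|^2,
\end{equation}
where $u$ is integrable, $f$ and $l>0$ are continuous, and $1/l$ is not integrable at either end of $D$. For unbounded data, we take $D=\R$ and assume one of the conditions
\begin{align}
|g(t,y,z)|&\leq\delta_t+\mu|y|+\gamma|z|,&&\text{with data in }L^p,\ p>1,\label{i2}\\
|g(t,y,z)|&\leq\delta_t+\mu|y|+\tfrac{\gamma}{2}|z|^2,&&\text{with data having all exponential moments.}\label{i3}
\end{align}
Let $\U$ be the set of terminal values for which the BSDE, or the RBSDE with a given obstacle, has exactly one solution in the usual class. We obtain the following results.
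\begin{itemize}
\item In all three settings, for every $\xi$ and every $\epsilon>0$ there is $\xi'\in\U$ with $P(\xi'\neq\xi)\leq\epsilon$ (Theorems \ref{thB} and \ref{thU}).
\item Under \eqref{i2} or \eqref{i3}, $\U$ is a dense $G_\delta$ set. Moreover, for every $\xi$ and a generic $\eta\geq0$, we have $\xi+\lambda\eta\in\U$ for all but countably many $\lambda\geq0$ (Theorem \ref{thU}). Under \eqref{i1}, $\U$ is a dense $G_\delta$ in every sufficiently large order interval, for convergence in probability.
\item For BSDEs with uniformly continuous generators, one direction $\eta$ works for all terminal values and all generators with a given modulus of continuity. Furthermore, if $W$ is a Brownian motion independent of the data, then $\xi+\lambda\eta W_T\in\U$ for \emph{every} $\xi$ and \emph{every} $\lambda\neq0$ (Theorem \ref{thN}). This is a backward counterpart of the regularization by noise of Zvonkin \cite{Zv} and Veretennikov \cite{V}.
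\end{itemize}

The phenomenon is a stochastic one: for a backward ODE, uniqueness can fail on a whole interval of terminal values. Example \ref{exS} shows this, and also that the supremum norm cannot be used and that the integral condition on $l$ is sharp. Our method uses the order of $\R$ and says nothing about systems.

Generic uniqueness goes back to Orlicz \cite{O} for ODEs, and the Baire category scheme that we use is the classical one. Three groups of results on BSDEs are close to ours.
\begin{itemize}
\item Bahlali et al.\ \cite{BMO} fix the terminal value and prove well-posedness for a generic \emph{generator}. Lipschitz generators then supply a dense set of well-posed problems. When a rough generator is fixed, no such set is available, and it is not even clear that $\U$ is nonempty.
\item Jia \cite{J}, and Jia and Xu \cite{JX} for RBSDEs, show that if $g$ is uniformly continuous, then the generator $g+c$ gives uniqueness for all but countably many constants $c$. Their counting argument is the one we apply along rays. Here too the generator is perturbed.
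\item Wang \cite{W} recently proved uniqueness for generic bounded terminal values for an explicit two-dimensional system with a polynomial quadratic generator. The dense set there comes from a solution formula specific to that system.
\end{itemize}

The idea behind our proofs is that a rare event which may occur at any time, and which raises the terminal value by a sufficient amount, acts like a strictly positive term added to the generator. We implement it as follows.
\begin{itemize}
\item Near the maximal solution for $\xi$, a continuous generator is Lipschitz, with a very large constant, up to a quadratic term and an error which is small in $L^1(dt)$. A change of variable removes the quadratic term.
\item We feed the error into a geometric Brownian motion with large volatility, and raise $\xi$ on the event where this process becomes large. The probability of this event is controlled by the size of the error, \emph{independently of the Lipschitz constant} (Proposition \ref{prC}). This estimate takes the place of Gronwall's lemma.
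\item The \emph{minimal} solution for the raised terminal value then almost dominates the \emph{maximal} solution for $\xi$ (Theorem \ref{thC}). Since maximal solutions are upper semicontinuous, all solutions for the raised terminal value are close to each other, and Baire's theorem applies.
\end{itemize}

Section 2 fixes the notation and collects properties of extremal solutions. Section 3 contains the comparison theorems and a general criterion for generic uniqueness. Bounded solutions are treated in Section 4 and unbounded ones in Section 5. Proofs of auxiliary facts are postponed to the Appendix.

\section{Preliminaries}

We work with a $d$-dimensional Brownian motion $B=(B^1,\dots,B^d)$ on $(\Omega,\F,P)$, its augmented filtration $(\F_t)$, and a horizon $T>0$. The interval $D$ is $\R$ or $(0,\infty)$. We use the following spaces, omitting the subscript $D$ when $D=\R$:

\smallskip
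$\mathcal{C}_D$: continuous adapted $D$-valued processes on $[0,T]$;

$\mathcal{S}^p$: processes $Y\in\mathcal{C}$ with $Y^*:=\sup_{t\leq T}|Y_t|\in L^p$;

$L^\infty_D$, $\mathcal{S}^\infty_D$: $\F_T$-measurable variables, resp.\ processes in $\mathcal{C}_D$, with values in a compact subset of $D$;

$\mathcal{A}$: nondecreasing processes in $\mathcal{C}$ starting from $0$;

$H^r_d$: progressively measurable $\R^d$-valued processes $H$ with $\int_0^T|H_t|^rdt<\infty$ a.s.
\smallskip

Inequalities between continuous processes are meant a.s.\ for all $t$. We write $[\xi,\zeta]$ for the set of $\F_T$-measurable variables lying between $\xi$ and $\zeta$. The notation $dV\leq h\,dt+H\cdot dB$ means that $V-\int_0^\cdot h\,dt-\int_0^\cdot H\cdot dB$ is continuous and nonincreasing. The following is assumption (2A1) of \cite{Z}. It is in force everywhere.

\begin{itemize}
\item \textbf{(2A1)} The generator $g:\Omega\times[0,T]\times D\times\R^d\to\R$ is progressively measurable, and $dt\times dP$-a.e.\ continuous in $(y,z)$. For all $L\leq U$ in $\mathcal{C}_D$, there are nonnegative processes $\alpha\in H^1_1$ and $C\in\mathcal{C}$ such that, $dt\times dP$-a.e.,
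\begin{equation}\label{growth}
|g(t,y,z)|\leq\alpha_t+C_t|z|^2,\qquad y\in[L_t,U_t],\ z\in\R^d.
\end{equation}
\end{itemize}

For $L\in\mathcal{C}_D$ and $\xi\geq L_T$, a solution of the RBSDE$(g,\xi,L)$ is a triple $(Y,Z,K)\in\mathcal{C}_D\times H^2_d\times\mathcal{A}$ with
\[
dY=-g(t,Y,Z)dt-dK+Z\cdot dB,\qquad Y_T=\xi,\qquad Y\geq L,\qquad\int_0^T(Y_t-L_t)dK_t=0.
\]
A solution of the BSDE$(g,\xi)$ is a pair $(Y,Z)\in\mathcal{C}_D\times H^2_d$ satisfying \eqref{bsde}. Since $Y$ determines $Z$ and $K$, we often call $Y$ itself the solution.

\begin{definition}
A process $U\in\mathcal{C}_D$ is a \emph{supersolution} if $dU\leq-g(t,U,H)dt+H\cdot dB$ for some $H\in H^2_d$, and a \emph{subsolution} if the reverse inequality holds. A \emph{frame} is a pair $(L,U)$ in $\mathcal{C}_D$ such that $L\leq U$ and $U$ is a supersolution. Given a frame and $\xi\in[L_T,U_T]$, we denote by $\Sol(\xi)$ the set of solutions $Y$ of the RBSDE$(g,\xi,L)$ with $Y\leq U$.
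\end{definition}

We rely on the following consequence of Essaky and Hassani \cite[Theorem 3.1]{EH}, as stated in \cite[Lemma 2.3]{Z}.

\begin{lemma}\label{lmE}
For every frame and every $\xi\in[L_T,U_T]$, the set $\Sol(\xi)$ has a smallest element $\uY(\xi)$ and a largest element $\oY(\xi)$.
\end{lemma}

We measure non-uniqueness by
\[
\Gamma(\xi):=E\big[1\wedge(\oY(\xi)-\uY(\xi))^*\big],
\]
so that $\Sol(\xi)$ is a singleton if and only if $\Gamma(\xi)=0$. The next lemma is proved in Appendix \ref{appA} by known arguments.

\begin{lemma}\label{lmP}
Fix a frame $(L,U)$, and let $\xi,\xi',\xi_n\in[L_T,U_T]$.

(i) If $L$ is a subsolution, then $\Sol(\xi)$ is the set of solutions of the BSDE$(g,\xi)$ lying between $L$ and $U$.

(ii) If $\xi\leq\xi'$, then $\uY(\xi)\leq\uY(\xi')$ and $\oY(\xi)\leq\oY(\xi')$.

(iii) Let $\tau\leq T$ be a stopping time and let $\xi'=\xi$ on an event $A\in\F_\tau$. Then every $Y'\in\Sol(\xi')$ satisfies $\uY_t(\xi)\leq Y'_t\leq\oY_t(\xi)$ on $A$ for $t\in[\tau,T]$.

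(iv) If $\xi_n\to\xi$ in probability, then $\sup_t(\oY_t(\xi_n)-\oY_t(\xi))^+$ and $\sup_t(\uY_t(\xi)-\uY_t(\xi_n))^+$ tend to $0$ in probability. In particular, $\Gamma$ is upper semicontinuous.
\end{lemma}

By (i), every statement about frames covers both RBSDEs and BSDEs. We also record the usual Lipschitz comparison principle.

\begin{lemma}\label{lmL}
Let $V\in\mathcal{S}^p$ with $p>1$, let $\sigma\leq\tau\leq T$ be stopping times, and let $dV\geq-\Lambda(|V|+|H|)dt+H\cdot dB$ on $[\sigma,\tau]$ for a constant $\Lambda$. If $V_\tau\leq0$ on an event $A\in\F_\sigma$, then $V_\sigma\leq0$ on $A$.
\end{lemma}
\begin{proof}
Write $\Lambda|V|=aV$ and $\Lambda|H|=b\cdot H$ with bounded processes $a$ and $b$. Under the Girsanov measure with drift $b$, the process $\exp(\int_0^\cdot a\,dt)V$ is a local submartingale on $[\sigma,\tau]$. Its supremum is integrable by H\"older's inequality, so it is a submartingale.
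\end{proof}

\section{Comparison theorems}

In this section, stopping times take values in $[0,T]\cup\{\infty\}$, and $\inf\emptyset=\infty$. We begin with a minimum principle. Its point is that the bound on $P(\tau\leq T)$ involves neither $\Lambda$ nor $b$.

\begin{proposition}\label{prC}
Let $\epsilon>0$, $\Lambda>0$ and $b\in(0,1]$, and let $h\in H^1_1$ be nonnegative with $\int_0^Th_tdt\leq\epsilon$. There is a stopping time $\tau$ with $P(\tau\leq T)\leq3\epsilon$ and the following property. If $V\in\mathcal{S}^p$, $p>1$, satisfies
\begin{equation}\label{sup}
dV\leq(h+\Lambda|V|+\Lambda|H|)dt+H\cdot dB,\qquad V_T\geq b,\qquad V_\tau\geq1\ \text{on}\ \{\tau\leq T\},
\end{equation}
then $V>0$ on $[0,\tau\wedge T]$. If $h$ is deterministic, then $\tau$ depends only on $B^1$.
\end{proposition}

\begin{proof}
For $N\geq2$, let $S$ be the strictly positive solution of the linear equation
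\[
dS=(h+2\Lambda NS)dt+NS\,dB^1,\qquad S_0=N^{-2},
\]
and let $\tau_0:=\inf\{t\leq T:S_t\geq1\}$. Put $\tau:=\tau_0\wedge T$ on $\{S_T>b\}$ and $\tau:=\tau_0$ elsewhere.

\textbf{Step 1.} Let $V$ satisfy \eqref{sup}. By the definition of $\tau$, we have $S\leq1$ on $[0,\tau\wedge T]$ and $S_{\tau\wedge T}\leq V_{\tau\wedge T}$. Put $H':=(NS,0,\dots,0)$. Since $2\Lambda NS\geq\Lambda|S|+\Lambda|H'|$,
\[
d(S-V)\geq-\Lambda\big(|S-V|+|H'-H|\big)dt+(H'-H)\cdot dB.
\]
Lemma \ref{lmL}, applied to $S-V$ stopped at $\tau\wedge T$, gives $V\geq S>0$ on $[0,\tau\wedge T]$.

\textbf{Step 2.} We estimate $P(\tau\leq T)$. Put $\beta:=4\Lambda+2$, $\nu:=1-\beta/N$ and $X:=S+N^{-2}$. Take $N$ so large that $\nu\geq1/2$ and $N^{2\beta/N}\leq2$. Then $X^{\nu-1}\leq2$ and $X_0^\nu\leq2/N$. By It\^o's formula, the drift of $X^\nu$ is
\[
\nu X^{\nu-1}\Big(h+2\Lambda NS-\frac{\beta N}{2}\,\frac{S^2}{X}\Big).
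\]
As $S\leq X$ and $S^2/X\geq X-2N^{-2}$, the bracket is at most $h+\beta/N-NX$. Hence
\begin{equation}\label{lyap}
dX^\nu\leq\Big(2h+\frac{2\beta}{N}-\frac N2X^\nu\Big)dt+\nu NX^{\nu-1}S\,dB^1.
\end{equation}
A local supermartingale which is bounded below is a supermartingale. Dropping the negative term in \eqref{lyap} and stopping at $\tau_0\wedge T$, we thus get
\[
P(\tau_0\leq T)\leq E\big[X^\nu_{\tau_0\wedge T}\big]\leq2\epsilon+\frac{2+2\beta T}{N}.
\]
Keeping that term and considering $e^{Nt/2}X_t^\nu$, we get
\[
b\,P(S_T>b)\leq E[X_T^\nu]\leq\frac2N+E\int_0^Te^{-N(T-t)/2}\Big(2h_t+\frac{2\beta}{N}\Big)dt.
\]
The right-hand side tends to $0$ as $N\to\infty$, by dominated convergence. So $P(\tau\leq T)\leq3\epsilon$ for large $N$.
\end{proof}

For the rest of this section, we fix a frame $(L,U)$. For $\xi,\zeta\in[L_T,U_T]$, we write
\[
\xi\prec\zeta\qquad\text{if}\qquad\oY_t(\xi)<\uY_t(\zeta)\ \text{ for all }t\in[0,T],\ \text{a.s.}
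\]
In Sections 4 and 5, this relation will follow from crude a priori bounds, by taking $\zeta$ much larger than $\xi$. The next theorem says that it is enough to pass from one of these terminal values to the other on a rare event. It assumes nothing beyond (2A1).

\begin{theorem}\label{thC}
Let $\xi\prec\zeta$ and $\epsilon\in(0,1/2)$.

(i) There is $A\in\F_T$ with $P(A)\leq5\epsilon$ such that $\xi':=\xi1_{A^c}+\zeta1_A$ satisfies $\uY(\xi')\geq\oY(\xi)-\epsilon$.

(ii) There are $A\in\F_T$ with $P(A)\leq5\epsilon$ and $a\in(0,\epsilon)$ such that $\xi':=(\zeta-a)1_{A^c}+\xi1_A$ satisfies $\xi\leq\xi'\prec\zeta$.
\end{theorem}

\begin{proof}
We prove both parts together. Put $Y^-:=\oY(\xi)$ and $Y^+:=\uY(\zeta)$. The reference solution $(Y,Z,K)$ is the one with $Y=Y^-$ in case (i), and the one with $Y=Y^+$ in case (ii). Let $\alpha$ and $C$ be as in \eqref{growth}.

\textbf{Step 1. Two small errors.} For $n\geq1$, define the nonnegative progressively measurable process
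\[
r^n_t:=\sup_{y\in[L_t,U_t],\,z\in\R^d}\Big\{|g(t,y,z)-g(t,Y_t,Z_t)|-n|y-Y_t|-n|z-Z_t|-2C_t|z-Z_t|^2\Big\}.
\]
By \eqref{growth}, the expression in braces is at most $2\alpha_t+3C_t|Z_t|^2-n(|y-Y_t|+|z-Z_t|)$. Thus $r^n\leq2\alpha+3C|Z|^2$, and only points within distance $(2\alpha_t+3C_t|Z_t|^2)/n$ of $(Y_t,Z_t)$ contribute to the supremum. The continuity of $g$ and dominated convergence give
\begin{equation}\label{err1}
\int_0^Tr^n_tdt\to0\quad\text{a.s., as }n\to\infty.
\end{equation}

The second error comes from the reflection. For $m\geq1$, put $R_t:=\int_0^te^{-m(t-s)}dK_s$ in case (i), so that $dR=dK-mR\,dt$. In case (ii), put $R:=0$. For each $a>0$,
\begin{equation}\label{err2}
R^*\to0\quad\text{and}\quad\int_0^TmR_t1_{\{Y_t-L_t\geq a\}}dt\to0\quad\text{a.s., as }m\to\infty.
\end{equation}
Indeed, in case (i), the first limit follows from the uniform continuity of $K$. The second quantity equals
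\[
\int_0^T\Big(\int_s^Tme^{-m(t-s)}1_{\{Y_t-L_t\geq a\}}dt\Big)dK_s.
\]
The inner integral is at most $1$, and it tends to $0$ whenever $Y_s=L_s$, which holds for $dK$-a.e.\ $s$.

\textbf{Step 2. A change of variable.} Choose $M\geq1$ and $\kappa\in(0,1]$ so that
\[
\theta_1:=\inf\{t\leq T:\ C_t\geq M\ \text{or}\ U_t-L_t\geq M\ \text{or}\ Y^+_t-Y^-_t\leq\kappa\}
\]
satisfies $P(\theta_1\leq T)<\epsilon$. This is possible because $\xi\prec\zeta$. Put
\[
\Psi(x):=x^3e^{4Mx},\qquad\phi(x):=1-\frac{\Psi((\kappa-x)^+)}{\Psi(\kappa)},\qquad c_0:=\phi'(-M).
\]
The function $\phi$ is $C^2$, concave and nondecreasing. It has the sign of $x$, and it equals $1$ on $[\kappa,\infty)$. Moreover,
\begin{equation}\label{phi}
\phi''(x)\leq-4M\phi'(x),\qquad\phi'(x)\leq c_0,\qquad\phi'(x)|x|\leq c_0|\phi(x)|,\qquad x\geq-M.
\end{equation}
The first inequality follows from $\Psi''\geq4M\Psi'$ on $[0,\infty)$. For the last one, concavity gives $c_0\geq\phi'(0)\geq1/\kappa\geq1$, as well as $\phi'(x)x\leq\phi(x)$ for $x\geq0$ and $|\phi(x)|\geq\phi'(0)|x|$ for $x\leq0$.

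\textbf{Step 3. The event $A$.} Put
\[
\psi:=r^n+3na+mR1_{\{Y-L\geq a\}},\qquad\theta_2:=\inf\Big\{t\leq T:\ R_t\geq a\ \text{or}\ c_0\int_0^t\psi_sds\geq\epsilon\Big\}.
\]
By \eqref{err1} and \eqref{err2}, we can choose first $n$ large, then $a\in(0,\kappa\wedge\frac{\epsilon}{3})$ small, and then $m$ large, so that $P(\theta_2\leq T)<\epsilon$. Let $\theta:=\theta_1\wedge\theta_2$. Since $P(\theta\leq T)<1$ and $\F_0$ is trivial, $\theta>0$ a.s. By continuity,
\begin{equation}\label{loc}
C\leq M,\qquad U-L\leq M,\qquad Y^+-Y^-\geq\kappa,\qquad0\leq R\leq a\qquad\text{on }[0,\theta\wedge T].
\end{equation}
Let $\tau$ be the stopping time given by Proposition \ref{prC} for
\[
h:=c_0\psi1_{[0,\theta]},\qquad\Lambda:=c_0(n+m),\qquad b:=\phi(a).
\]
Put $\sigma:=\tau\wedge\theta$ and $A:=\{\sigma\leq T\}\in\F_{\sigma\wedge T}$. Then $P(A)\leq5\epsilon$. Define $\xi'$ as in the statement. In both cases $\xi'\in[\xi,\zeta]$, since $\zeta-\xi\geq\kappa>a$ on $A^c$.

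\textbf{Step 4. The differential inequality.} Let $(Y',Z',K')$ be any solution in $\Sol(\xi')$. Define
\[
(X,\Delta):=\begin{cases}(Y'-Y+3a-R,\ Z'-Z)&\text{in case (i)},\\ (Y-Y',\ Z-Z')&\text{in case (ii)}.\end{cases}
\]
On $[0,\theta\wedge T]$, we have $X\geq-M$ and $|Y'-Y|\leq|X|+3a$, so that
\begin{equation}\label{gdiff}
|g(t,Y',Z')-g(t,Y,Z)|\leq r^n+3na+n|X|+n|\Delta|+2M|\Delta|^2.
\end{equation}
We claim that, on the same interval,
\begin{equation}\label{dX}
\phi'(X)dX\leq\phi'(X)\big(\psi+(n+m)|X|+n|\Delta|+2M|\Delta|^2\big)dt+\phi'(X)\Delta\cdot dB.
\end{equation}
In case (i),
\[
dX=\big(g(t,Y,Z)-g(t,Y',Z')+mR\big)dt-dK'+\Delta\cdot dB.
\]
Where $Y-L<a$, the inequality $Y'\geq L$ gives $X\geq-a+3a-a\geq R$. Hence $mR\leq m|X|+mR1_{\{Y-L\geq a\}}$, and \eqref{dX} follows from \eqref{gdiff}. In case (ii),
\[
dX=\big(g(t,Y',Z')-g(t,Y,Z)\big)dt-dK+dK'+\Delta\cdot dB.
\]
The measure $dK'$ is carried by $\{Y'=L\}$, where $X=Y^+-L\geq Y^+-Y^-\geq\kappa$. Hence $\phi'(X)dK'=0$, and \eqref{dX} follows again.

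Now put $V_t:=\phi(X_{t\wedge\theta})$ and $H:=\phi'(X)\Delta1_{[0,\theta]}$. The process $V$ is bounded. By \eqref{phi}, the It\^o term $\frac12\phi''(X)|\Delta|^2$ absorbs the quadratic term in \eqref{dX}, and
\[
dV\leq(h+\Lambda|V|+\Lambda|H|)dt+H\cdot dB\qquad\text{on }[0,T].
\]

\textbf{Step 5. Conclusion.} By Lemma \ref{lmP}(iii), on $A$ and for $t\in[\sigma,T]$,
\begin{equation}\label{after}
Y'_t\geq Y^+_t\ \text{ in case (i)},\qquad Y'_t\leq Y^-_t\ \text{ in case (ii)}.
\end{equation}
With \eqref{loc}, this gives $X\geq\kappa$ on $[\sigma,\theta\wedge T]$, and therefore $V=1$ on $[\sigma,T]$, on the event $A$. In particular, $V_\tau=1$ on $\{\tau\leq T\}$. On $A^c$, we have $X_T\geq a$. Thus $V_T\geq b$ everywhere, and $V$ satisfies \eqref{sup}. Proposition \ref{prC} yields $X>0$ on $[0,\sigma\wedge T]$. Together with \eqref{after}, this shows that, on the whole of $[0,T]$, we have $Y'>Y^--3a$ in case (i) and $Y'<Y^+$ in case (ii). As $Y'\in\Sol(\xi')$ was arbitrary, both assertions follow.
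\end{proof}

This leads to a criterion for generic uniqueness which involves no integrability at all. For $\xi^-\leq\xi^+$ in $[L_T,U_T]$ and $s\in(0,1]$, put
\[
I_s:=\{\xi\in[\xi^-,\xi^+]:\ P(\xi\neq\xi^-)\leq s\}.
\]
Thus $I_1=[\xi^-,\xi^+]$. By Fatou's lemma, $I_s$ is closed for convergence in probability, so it is a nonempty complete metric space.

\begin{theorem}\label{thG}
If $\xi^-\prec\xi^+$, then for each $s\in(0,1]$, the set of $\xi\in I_s$ for which $\Sol(\xi)$ is a singleton is a dense $G_\delta$ subset of $I_s$.
\end{theorem}

\begin{proof}
By Lemma \ref{lmP}(iv), the sets $\{\Gamma<1/j\}$, $j\geq1$, are open in $I_s$. By Baire's theorem, it suffices to show that each of them is dense. So let $\xi\in I_s$. Replacing $\xi$ by $\xi^-$ on an event of small probability, we may assume that $P(\xi\neq\xi^-)<s$.

Theorem \ref{thC}(ii) gives $\zeta_k$ with $\xi^-\leq\zeta_k\prec\xi^+$ and $\zeta_k\to\xi^+$ in probability. The variables $\xi\wedge\zeta_k$ converge to $\xi$, and they equal $\xi^-$ wherever $\xi$ does. By Lemma \ref{lmP}(ii), $\xi\wedge\zeta_k\prec\xi^+$. Hence we may also assume that $\xi\prec\xi^+$.

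Theorem \ref{thC}(i) now gives $\xi_k\in[\xi,\xi^+]$ with $P(\xi_k\neq\xi)\to0$ and $\uY(\xi_k)\geq\oY(\xi)-1/k$. For large $k$, we have $\xi_k\in I_s$. Moreover,
\[
0\leq\oY(\xi_k)-\uY(\xi_k)\leq\oY(\xi_k)-\oY(\xi)+1/k,
\]
so $\Gamma(\xi_k)\to0$ by Lemma \ref{lmP}(iv).
\end{proof}

\begin{remark}
The hypothesis is close to being necessary. If uniqueness holds for even one $\xi\in[\xi^-,\xi^+]$, then $\oY(\xi^-)\leq\oY(\xi)=\uY(\xi)\leq\uY(\xi^+)$. Theorem \ref{thG} says that the strict form of this inequality already forces uniqueness for generic $\xi$.
\end{remark}

\section{Generic uniqueness of bounded solutions}

The growth condition of this section is the following.
\begin{itemize}
\item \textbf{(4A1)} There are a nonnegative $u\in L^1[0,T]$, a point $c\in D$, and continuous functions $l:D\to(0,\infty)$ and $f:D\to[0,\infty)$, such that $1/l$ is not integrable at either end of $D$ and \eqref{i1} holds $dt\times dP$-a.e.\ for all $(y,z)\in D\times\R^d$.
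\end{itemize}
This contains the growth conditions of \cite{K,LS98}. We consider either the BSDE$(g,\xi)$ with $\xi\in L^\infty_D$, or the RBSDE$(g,\xi,L)$ with a fixed $L\in\mathcal{S}^\infty_D$ and $\xi\in L^\infty_D$, $\xi\geq L_T$. Let $\U$ be the set of such $\xi$ for which there is exactly one solution with $Y\in\mathcal{S}^\infty_D$.

\begin{theorem}\label{thB}
Let (4A1) hold, and let $\xi$ be a terminal value as above. For every sufficiently large constant $b$, the following hold.

(i) $\U\cap[\xi,b]$ is a dense $G_\delta$ subset of $[\xi,b]$, for convergence in probability.

(ii) For every $\epsilon>0$, there is $\xi'\in\U\cap[\xi,b]$ with $P(\xi'\neq\xi)\leq\epsilon$.
\end{theorem}

\begin{proof}
Replacing $l$ by a smooth function between $l$ and $2l$, we may assume that $F(y):=\int_c^ydx/l(x)$ is a smooth increasing bijection from $D$ onto $\R$. Let $Y\in\mathcal{S}^\infty_D$ be a solution with $k'\leq Y_T\leq k$, where $k',k\in D$, $k\geq c$, and $k\geq L$ in the reflected case. We claim that
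\begin{equation}\label{apr}
F(k')-\int_t^Tu(s)ds\leq F(Y_t)\leq F(k)+\int_t^Tu(s)ds.
\end{equation}
Put $H:=F'(Y)Z$. Since $Y$ stays in a compact subset of $D$, It\^o's formula and \eqref{i1} give a constant $\gamma>0$ such that
\[
dF(Y)\leq\big(u+\tfrac\gamma2|H|^2\big)dt+H\cdot dB\ \text{ on }[0,T],\qquad dF(Y)\geq-\big(u+\tfrac\gamma2|H|^2\big)dt+H\cdot dB\ \text{ on }[t,\sigma],
\]
where $\sigma:=\inf\{s\geq t:Y_s\leq k\}\wedge T$. So $\exp(-\gamma(F(Y)-\int_0^\cdot u\,ds))$ is a bounded submartingale on $[0,T]$, and $\exp(\gamma(F(Y)+\int_0^\cdot u\,ds))$ is one on $[t,\sigma]$. Since $Y_T\geq k'$ and $Y_\sigma\leq k$, this proves \eqref{apr}.

Fix such $k'$ and $k$ with $k'\leq\xi\leq k$, and let $F(b)>F(k)+2\int_0^Tu\,ds$. By \eqref{i1}, the function $U_t:=F^{-1}(F(b)+\int_t^Tu\,ds)$ is a supersolution. In the case of the BSDE, put $L_t:=F^{-1}(F(k')-\int_t^Tu\,ds)$, which is a subsolution. In both cases $(L,U)$ is a frame. By \eqref{apr} and Lemma \ref{lmP}(i), for each $\xi'\in[\xi,b]$ the set $\Sol(\xi')$ consists exactly of the solutions in $\mathcal{S}^\infty_D$. By \eqref{apr} again, $\xi\prec b$. Theorem \ref{thG} with $s=1$ gives (i), and with $s=\epsilon\wedge1$ it gives (ii).
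\end{proof}

\begin{example}
Let $D=(0,\infty)$, let $k,r>0$, and let $h$ be any bounded continuous function. The singular generator
\[
g(y,z)=y^{-k}+h(y)\,y\ln y+y^{-r}|z|^2\cos\big(e^{|z|}\big)
\]
satisfies (2A1), and (4A1) with $c=1$ and $l(y)=y(1+|\ln y|)$. It may be compared with \cite[Example 4.6(ii)]{Z}, where uniqueness uses the convexity of $y^{-r}|z|^2$ for $r\leq1$.
\end{example}

The next example shows that the form of Theorem \ref{thB} cannot be improved in two natural directions.

\begin{example}\label{exS}
Let $D=\R$, $T=2$ and $k\in(0,\infty]$. Let $h$ be odd, continuous, nondecreasing and positive on $(0,\infty)$, with $\int_0^kdy/h(y)=1$. Put
\[
g(t,y):=\big(\sqrt{|y|}\wedge1\big)1_{\{t<1\}}-h(y)1_{\{t\geq1\}}.
\]
Let $Y\in\mathcal{S}^1$ solve the BSDE$(g,\xi)$ with $|\xi|\leq k$. Define $\varphi$ on $[1,2)$ by $\int_0^{\varphi(t)}dy/h(y)=t-1$, so that $\varphi'=h(\varphi)$, $\varphi(1)=0$ and $\varphi(2-)=k$. By Tanaka's formula and the monotonicity of $h$, the processes $(\pm Y-\varphi)^+$ are submartingales on $[1,2)$. They are dominated by $Y^*$ and tend to $0$ as $t\to2$. Hence $Y_1=0$. On $[0,1]$, we can therefore replace $Y_t$ by any of the functions $((s-t)^+)^2/4$, $s\in[0,1]$. So uniqueness fails whenever $|\xi|\leq k$.

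(i) Take $k<\infty$ and $h(y)=2\,\mathrm{sgn}(y)\sqrt{k|y|}$. Then $g$ is H\"older continuous in $y$, and uniqueness fails on a whole ball of $L^\infty$, which contains an interval of constants. Thus convergence in probability cannot be replaced by uniform convergence, and $b$ has to be large.

(ii) Let $l$ be any positive nondecreasing continuous function on $[0,\infty)$ with $\int_0^\infty dy/l(y)<\infty$. Take $k=\infty$, and let $h$ be the appropriate multiple of $\mathrm{sgn}(y)(\sqrt{|y|}\wedge1)\,l(|y|)$. Then $|g|$ is bounded by a multiple of $l(|y|)$, and \emph{no} terminal value has a unique solution. So the integral condition in (4A1) is sharp at infinity. Since $\mathrm{sgn}(y)g\leq1$, this also shows that the purely one-sided growth restrictions of \cite{Z}, which suffice for existence, do not suffice for generic uniqueness.
\end{example}

\section{Generic uniqueness of unbounded solutions}

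From now on $D=\R$. Let $\mathcal{M}$ be the space of $\F_T$-measurable $\xi$ with $E[e^{\lambda|\xi|}]<\infty$ for all $\lambda>0$, with the norm $\inf\{k>0:E[e^{|\xi|/k}]\leq2\}$.

\subsection{RBSDEs and BSDEs with continuous generators}

We treat linear and quadratic growth together. Let $\gamma>0$, and let $(\X,q)$ be one of the pairs
\[
\X=L^p(\F_T)\ \ (1<p<\infty),\quad q(z)=\gamma|z|;\qquad\qquad\X=\mathcal{M},\quad q(z)=\tfrac\gamma2|z|^2.
\]
In both cases, $(\X,\|\cdot\|)$ is a Banach lattice with two standard properties. A sequence which is dominated in $\X$ and converges in probability converges in norm. Conversely, a sequence which converges in norm has a subsequence which is dominated in $\X$ and converges a.s. Put $\mathcal{S}^\X:=\{Y\in\mathcal{C}:Y^*\in\X\}$ and $\X_+:=\{\eta\in\X:\eta\geq0\}$.

\begin{itemize}
\item \textbf{(5A1)} There are a constant $\mu\geq0$ and a nonnegative $\delta\in H^1_1$ with $\int_0^T\delta_tdt\in\X$ such that, $dt\times dP$-a.e.,
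\[
|g(t,y,z)|\leq\delta_t+\mu|y|+q(z),\qquad(y,z)\in\R\times\R^d.
\]
\end{itemize}

We consider either the BSDE$(g,\xi)$ with $\xi\in\X_0:=\X$, or the RBSDE$(g,\xi,L)$ with a fixed $L\in\mathcal{S}^\X$ and $\xi\in\X_0:=\{\xi\in\X:\xi\geq L_T\}$. Solutions are sought in $\mathcal{S}^\X$. Step 1 below recovers the existence of a minimal and a maximal one, which we still denote by $\uY(\xi)$ and $\oY(\xi)$. Let $\U$ be the set of $\xi\in\X_0$ for which they coincide.

\begin{theorem}\label{thU}
Let $g$ be continuous in $(y,z)$ and satisfy (5A1).

(i) For every $\xi\in\X_0$ and $\epsilon>0$, there is $\xi'\in\U$ such that
\[
\xi'\geq\xi,\qquad P(\xi'\neq\xi)\leq\epsilon,\qquad\|\xi'-\xi\|\leq\big\|(\oY(\xi')-\oY(\xi))^*\big\|\leq\epsilon.
\]

(ii) $\U$ is a dense $G_\delta$ subset of $\X_0$.

(iii) For every $\xi\in\X_0$, there is a dense $G_\delta$ set of directions $\eta\in\X_+$ such that $\xi+\lambda\eta\in\U$ for all but countably many $\lambda\geq0$.
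\end{theorem}

\begin{proof}
For $\Theta\in\X_+$, let $\mathcal{E}(\Theta)\in\mathcal{S}^\X$ be the solution of the BSDE$(q,\Theta)$. In the linear case, $\mathcal{E}_t(\Theta)$ is the essential supremum of $E_Q[\Theta|\F_t]$ over the Girsanov measures $Q$ with drift bounded by $\gamma$. In the quadratic case, it is $\gamma^{-1}\ln E[e^{\gamma\Theta}|\F_t]$. In both cases $\mathcal{E}_t(\Theta)\geq E[\Theta|\F_t]$. Moreover, for $V\in\mathcal{S}^\X$ and a stopping time $\sigma$ with values in $[t,T]$,
\begin{equation}\label{cmp}
dV\geq-q(H)ds+H\cdot dB\ \text{ on }[t,\sigma]\quad\text{and}\quad V_\sigma\leq\Theta\qquad\Longrightarrow\qquad V_t\leq\mathcal{E}_t(\Theta).
\end{equation}
Indeed, on $[t,\sigma]$ the process $V$ is a submartingale under one of the measures $Q$ in the linear case, and $e^{\gamma V}$ is a submartingale in the quadratic case. We shall also use that $q(kz)\geq kq(z)$ for $k\geq1$.

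\textbf{Step 1. Reduction to a frame.} Let $\ell:=|L|$ for the RBSDE and $\ell:=0$ for the BSDE. For $\zeta\in\X_+$, put
\[
\Theta:=e^{\mu T}\Big(\zeta+\ell^*+\int_0^T\delta_sds\Big),\qquad U^\zeta_t:=e^{-\mu t}\Big(\mathcal{E}_t(\Theta)-\int_0^te^{\mu s}\delta_sds\Big).
\]
Then $U^\zeta\in\mathcal{S}^\X$, $U^\zeta\geq\ell$ and $U^\zeta_T\geq\zeta$. For some $H\in H^2_d$,
\[
dU^\zeta=-\big(\delta+\mu U^\zeta+e^{-\mu t}q(e^{\mu t}H)\big)dt+H\cdot dB.
\]
By (5A1), $U^\zeta$ is a supersolution and $-U^\zeta$ is a subsolution.

Let $Y\in\mathcal{S}^\X$ be a solution with $|Y_T|\leq\zeta$. Fix $t$ and put $\sigma:=\inf\{s\geq t:Y_s\leq\ell_s\}\wedge T$. On $[t,\sigma)$, there is no reflection and $Y>0$. So \eqref{cmp} applies to $V_s:=e^{\mu s}Y_s+\int_0^se^{\mu r}\delta_rdr$, and gives $Y_t\leq U^\zeta_t$. For the BSDE, the same argument applied to $-Y$ gives $Y\geq-U^\zeta$.

Use the frame $(L,U^\zeta)$ for the RBSDE, and the frame $(-U^\zeta,U^\zeta)$ for the BSDE. We have shown that, for each $\xi\in\X_0$ with $|\xi|\leq\zeta$, the set $\Sol(\xi)$ consists exactly of the solutions in $\mathcal{S}^\X$. In particular, $\uY(\xi)$, $\oY(\xi)$ and $\Gamma(\xi)$ do not depend on $\zeta$, and the results of Sections 2 and 3 apply to every family of terminal values which is dominated in $\X$.

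\textbf{Step 2. Each $\xi\in\X_0$ satisfies $\xi\prec\xi^+$ for some $\xi^+\in\X_0$.} Put
\[
G_t:=e^{\mu t}\Big(1+\sup_{s\leq t}U^{|\xi|}_s+\int_0^t\delta_sds\Big),\qquad\xi^+:=G_T.
\]
Then $G\in\mathcal{S}^\X$, $G>\oY(\xi)$ and $dG\geq(\mu G+\delta)dt$. Let $Y\in\mathcal{S}^\X$ be a solution with $Y_T=\xi^+$. Since $|Y|\leq G+|G-Y|$, (5A1) gives
\[
d(G-Y)\geq-\big(\mu|G-Y|+q(Z)\big)dt-Z\cdot dB.
\]
Apply \eqref{cmp} with $V_s:=e^{\mu s}(G_s-Y_s)$, $\Theta:=0$ and $\sigma:=\inf\{s\geq t:V_s\leq0\}$. We obtain $Y_t\geq G_t$. Hence $\xi\prec\xi^+$.

\textbf{Step 3. Proof of (i) and (ii).} By Step 2 and Theorem \ref{thG}, there are $\xi_k\in\U\cap[\xi,\xi^+]$ with $P(\xi_k\neq\xi)\leq1/k$. By Lemma \ref{lmP}(ii) and (iv), $(\oY(\xi_k)-\oY(\xi))^*\to0$ in probability. This sequence is dominated in $\X$, so it converges in norm. This proves (i) and the density of $\U$. Passing to dominated subsequences, we see from Lemma \ref{lmP}(iv) that $\Gamma$ is upper semicontinuous on $\X_0$. So $\U=\bigcap_j\{\Gamma<1/j\}$ is a $G_\delta$ set.

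\textbf{Step 4. Proof of (iii).} For each rational $r>0$, the set $\{\eta\in\X_+:\xi+r\eta\in\U\}$ is a $G_\delta$ by (ii). It is dense in $\X_+$, because the correction in (i) is nonnegative. Let $\eta$ belong to the intersection of these sets, which is a dense $G_\delta$. If $0\leq\lambda<\lambda'$, choose a rational $r\in(\lambda,\lambda')$. By Lemma \ref{lmP}(ii),
\begin{equation}\label{sep}
\oY(\xi+\lambda\eta)\leq\oY(\xi+r\eta)=\uY(\xi+r\eta)\leq\uY(\xi+\lambda'\eta).
\end{equation}
Thus the open intervals with endpoints $E\int_0^T\uY_t(\xi+\lambda\eta)dt$ and $E\int_0^T\oY_t(\xi+\lambda\eta)dt$ are pairwise disjoint. Only countably many of them are nonempty, and $\xi+\lambda\eta\in\U$ for all other $\lambda$.
\end{proof}

\begin{remark}
(i) At each $\xi\in\U$, the equation is well-posed. Indeed, by Lemma \ref{lmP}(iv) and Step 1, if $\xi_n\to\xi$ in $\X_0$, then any choice of solutions for $\xi_n$ converges in $\mathcal{S}^\X$ to the solution for $\xi$. For BSDEs with linear growth and $p=2$, this consequence of uniqueness is due to Jia and Yu \cite{JY}. By Lemma \ref{lmP}(ii), the comparison theorem also holds as soon as one of the two terminal values lies in $\U$.

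(ii) For the BSDE, Theorem \ref{thU}(i) also applies to $-g(t,-y,-z)$. So both extremal solutions are limits of unique solutions, and they are determined by the restriction of the solution map to $\U$. In particular, no selection of solutions is continuous at a point outside $\U$.

(iii) With $\X=\mathcal{M}$, the theorem covers, for instance, $z_1^2-z_2^2+h(y)$ and $\sqrt{|y|}+|z|^2\sin(ye^{|z|})$, where $h$ is any bounded continuous function. The data and the class of solutions are those of the uniqueness theorem of \cite{BH08}, but neither its convexity condition in $z$ nor its Lipschitz condition in $y$ is needed.
\end{remark}

\subsection{BSDEs with uniformly continuous generators}

In Theorem \ref{thU}(iii), the good directions depend on $g$ and $\xi$. Under uniform continuity, they need not. Fix a nondecreasing function $\rho:[0,\infty)\to[0,1]$ with $\rho(0+)=0$.
\begin{itemize}
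\item \textbf{(5A2)} We have $\int_0^T|g(t,0,0)|dt\in L^p$, and there is a constant $k$ such that, $dt\times dP$-a.e., for all $y,y',z,z'$,
\[
|g(t,y,z)-g(t,y',z')|\leq k\big(\rho(r)+r\big),\qquad r:=|y-y'|+|z-z'|.
\]
\end{itemize}
Any generator which is uniformly continuous in $(y,z)$, uniformly in $(\omega,t)$, satisfies this inequality for some $\rho$. The single choice $\rho(r)=1/\ln(e+1/r)$ covers all H\"older exponents. Condition (5A2) implies (5A1) with $\X=L^p$.

Recall from \cite{C} that a Borel subset of $L^p$ is \emph{Haar null} if some Borel probability measure vanishes on all its translates.

\begin{theorem}\label{thN}
There is a random variable $\eta\in\mathcal{M}$, $\eta\geq1$, which is a functional of $B^1$ depending only on $\rho$ and $T$, such that the following hold for every $p\in(1,\infty)$, every $g$ satisfying (5A2), and every $\xi\in L^p$. Solutions are taken in $\mathcal{S}^p$.

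(i) For every $\lambda>0$, we have $\oY(\xi)\leq\uY(\xi+\lambda\eta)$.

(ii) The BSDE$(g,\xi+\lambda\eta)$ has a unique solution for all but countably many $\lambda\in\R$. In particular, $L^p\setminus\U$ is Haar null.

(iii) Let $d\geq2$ and $W:=B^d$, and assume that $g$ and $\xi$ depend on $\omega$ only through $(B^1,\dots,B^{d-1})$. Then the BSDE$(g,\xi+\lambda\eta W_T)$ has a unique solution for every $\lambda\neq0$.
\end{theorem}

\begin{proof}
For $j\geq1$, choose $\epsilon_j>0$ so small that $2je^{jT}1_A$ has norm at most $2^{-j}$ in $\mathcal{M}$ whenever $P(A)\leq3\epsilon_j$. Then choose $\Lambda_j$ such that
\begin{equation}\label{mod}
j(\rho(r)+r)\leq\epsilon_j/T+\Lambda_jr,\qquad r\geq0.
\end{equation}
Let $\tau_j$ be given by Proposition \ref{prC} for $h\equiv\epsilon_j/T$, $\Lambda=\Lambda_j$ and $b=1/j$. Define
\[
A_j:=\{\tau_j\leq T\},\qquad\eta:=1+\sum_{j\geq1}2je^{jT}1_{A_j}\in\mathcal{M}.
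\]

Proof of (i): Let $(Y,Z)$ and $(Y',Z')$ be solutions for $\xi$ and $\xi+\lambda\eta$. Fix $j\geq k\vee\lambda^{-1}$, and put $V:=Y'-Y$ and $H:=Z'-Z$. Then
\begin{equation}\label{dV}
dV\leq j\big(\rho(|V|+|H|)+|V|+|H|\big)dt+H\cdot dB,\qquad V_T\geq\frac1j+2e^{jT}1_{A_j}.
\end{equation}
The function $v(t):=2e^{jt}-1$ solves $v'=j(1+v)$. Since $\rho\leq1$,
\[
d(v-V)\geq-j\big(|v-V|+|H|\big)dt-H\cdot dB.
\]
By Lemma \ref{lmL}, $V\geq v\geq1$ on $[\tau_j,T]$, on the event $A_j$. By \eqref{mod} and \eqref{dV}, Proposition \ref{prC} now applies, and gives $V>0$ on $[0,\tau_j\wedge T]$. Thus $Y'>Y$ on $[0,T]$.

Proof of (ii): By (i), $\oY(\xi+\lambda\eta)\leq\uY(\xi+\lambda'\eta)$ for all real $\lambda<\lambda'$, and we count as after \eqref{sep}. The set $L^p\setminus\U$ is Borel by Theorem \ref{thU}(ii). The image of Lebesgue measure on $[0,1]$ under $\lambda\mapsto\lambda\eta$ vanishes on all its translates.

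Proof of (iii): All data and solutions are functionals of $B$, so we may work on Wiener space. Fix $p'\in(1,p)$. By (ii), there is $x\in\R$ such that
\begin{equation}\label{shift}
\text{the BSDE}\big(g,\ \xi+\lambda\eta(W_T+x)\big)\ \text{has a unique solution in }\mathcal{S}^{p'}.
\end{equation}
Fix $t_0\in(0,T)$, and let $\vartheta$ be the map of Wiener space which adds $x(t\wedge t_0)/t_0$ to $W_t$. By the Cameron--Martin theorem, $P\circ\vartheta^{-1}$ is equivalent to $P$, and its density has all moments. The map $\vartheta$ leaves $g$, $\xi$, $\eta$ and the increments of $B$ after $t_0$ unchanged.

Let $Y^1,Y^2\in\mathcal{S}^p$ solve the BSDE$(g,\xi+\lambda\eta W_T)$. Then $Y^i\circ\vartheta\in\mathcal{S}^{p'}$ by H\"older's inequality, and $(Y^i,Z^i)\circ\vartheta$ solves the equation in \eqref{shift} on $[t_0,T]$. On $[0,t_0]$, replace this pair by any solution in $\mathcal{S}^{p'}$ with terminal value $Y^i_{t_0}\circ\vartheta$ at time $t_0$. The result solves that equation on $[0,T]$. By \eqref{shift}, $Y^1\circ\vartheta=Y^2\circ\vartheta$ on $[t_0,T]$. By the equivalence of the measures, $Y^1=Y^2$ on $[t_0,T]$. Letting $t_0\downarrow0$, we get $Y^1=Y^2$.
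\end{proof}

\begin{remark}
By Example \ref{exS}(i), no bounded $\eta$ has property (ii) of Theorem \ref{thN} for all H\"older generators. For the same reason, the directions in Theorem \ref{thU}(iii) must in general be unbounded.
\end{remark}

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lmP}}\label{appA}

Let $X\geq0$ be a continuous semimartingale with $dX=dJ+H\cdot dB$, where $J$ has finite variation. Tanaka's formula for $X=X^+$ shows that $\int_0^\cdot1_{\{X=0\}}dX$ is half the local time of $X$ at $0$. Hence
\begin{equation}\label{tan}
1_{\{X=0\}}H=0\quad dt\times dP\text{-a.e.},\qquad1_{\{X=0\}}dJ\geq0.
\end{equation}
The use of \eqref{tan} to compare reflection terms is taken from \cite{Li} and \cite[Propositions 3.1 and 3.2]{Z}.

\smallskip
Proof of (i): Let $Y\in\Sol(\xi)$ and apply \eqref{tan} to $X=Y-L$. On $\{X=0\}$, the martingale integrands of $Y$ and $L$ agree, hence so do the values of $g$. Since $L$ is a subsolution, we get $1_{\{X=0\}}dK\leq0$, and so $K=0$. Conversely, a solution of the BSDE between $L$ and $U$ lies in $\Sol(\xi)$.

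\smallskip
Proof of (ii): The pair $(L,\uY(\xi'))$ is a frame. By Lemma \ref{lmE}, some element of $\Sol(\xi)$ lies below $\uY(\xi')$, which gives the first inequality. For the second, let $(Y,Z,K)$ be the solution with $Y=\oY(\xi)$. The pair $(Y,U)$ is a frame, so the RBSDE$(g,\xi',Y)$ has a solution $(Y',Z',K')$ with $Y'\leq U$. Applying \eqref{tan} to $Y'-Y$, we get
\[
dK'=1_{\{Y'=Y\}}dK'\leq1_{\{Y'=Y\}}dK.
\]
So $dK'$ is carried by $\{Y'=L\}$. Thus $Y'\in\Sol(\xi')$, and $\oY(\xi)\leq Y'\leq\oY(\xi')$.

\smallskip
Proof of (iii): On $[\tau,T]$, the process $Y'':=Y'1_A+\uY(\xi)1_{A^c}$ solves the RBSDE$(g,\xi,L)$ and lies below $U$. It suffices to extend it to an element of $\Sol(\xi)$. Apply Lemma \ref{lmE} with the generator $g1_{[0,\tau]}$, the frame $(L_{\cdot\wedge\tau},U_{\cdot\wedge\tau})$ and the terminal value $Y''_\tau$, and let $(\hat Y,\hat Z,\hat K)$ be a solution. By \eqref{tan} applied to $\hat Y-L_\tau$ on $[\tau,T]$, the process $\hat K$ is constant there. So $\hat Y$ is a local martingale on $[\tau,T]$, bounded by an $\F_\tau$-measurable variable. Therefore $\hat Y_\tau=E[\hat Y_T|\F_\tau]=Y''_\tau$, and $\hat Y$ provides the extension to $[0,\tau]$.

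\smallskip
Proof of (iv): Passing to subsequences, we may assume that $\xi_n\to\xi$ a.s. Put $\zeta_n:=\sup_{k\geq n}\xi_k$. By (ii), the sequence $\oY(\zeta_n)$ is nonincreasing and $\oY(\xi_n)\leq\oY(\zeta_n)$. By Lemma \ref{lmM} below, $\oY(\zeta_n)$ converges uniformly in probability to an element of $\Sol(\xi)$, which is at most $\oY(\xi)$. Minimal solutions are handled in the same way with $\inf_{k\geq n}\xi_k$. \qed

\section{Monotone stability in a frame}

The following is the monotone stability theorem of Kobylanski \cite{K} (see \cite{KLQT} for RBSDEs), in a localized form. We include her argument, since our coefficients are random.

\begin{lemma}\label{lmM}
Fix a frame, and let $Y^n\in\Sol(\xi_n)$ be monotone in $n$. Then $Y^n$ converges uniformly in probability to an element of $\Sol(\lim_n\xi_n)$.
\end{lemma}

\begin{proof}
Let $Y$ be the pointwise limit. For large $M$, put
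\[
\tau:=\inf\Big\{t:\ C_t+|L_t|+|U_t|+\int_0^t\alpha_sds\geq M\Big\}\wedge T.
\]
By \eqref{growth}, on $[0,\tau]$,
\[
de^{-4MY^n}\geq e^{-4MY^n}\big(4M^2|Z^n|^2-4M\alpha\big)dt-4Me^{-4MY^n}Z^n\cdot dB.
\]
So $Z^n1_{[0,\tau]}$ is bounded in $L^2(dt\times dP)$. Let $Z$ be the weak limit of a subsequence.

Put $\Phi(x):=(e^{16Mx}-1-16Mx)/(16M)^2$, so that $\Phi'(0)=0$ and $\Phi''=1+16M\Phi'$. Apply It\^o's formula to $\Phi(X)$, where $X:=|Y^n-Y^m|$ is the larger solution minus the smaller one. The reflection of the larger solution acts only where $X=0$, and that of the smaller one has a favourable sign. Using \eqref{growth} and
\[
|Z^n|^2+|Z^m|^2\leq3|Z^n-Z^m|^2+5|Z^n-Z|^2+5|Z|^2,
\]
we obtain
\[
E\int_0^\tau\Big(\frac12+5M\Phi'(X)\Big)|Z^n-Z^m|^2dt\leq E[\Phi(X_\tau)]+E\int_0^\tau\Phi'(X)\big(2\alpha+5M|Z^n-Z|^2+5M|Z|^2\big)dt.
\]
Let $m\to\infty$ along the subsequence. Since $X\to|Y^n-Y|$ boundedly, we may use weak lower semicontinuity on the left and dominated convergence on the right. The terms containing $5M|Z^n-Z|^2$ then cancel, and
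\[
\frac12E\int_0^\tau|Z^n-Z|^2dt\leq E\big[\Phi(|Y^n_\tau-Y_\tau|)\big]+E\int_0^\tau\Phi'(|Y^n-Y|)\big(2\alpha+5M|Z|^2\big)dt\longrightarrow0.
\]
By continuity and \eqref{growth}, it follows that $g(\cdot,Y^n,Z^n)\to g(\cdot,Y,Z)$ in $L^1(dt\times dP)$ on $[0,\tau]$.

As $M\to\infty$, we have $P(\tau=T)\to1$, and the limits $Z$ are consistent. They define $Z\in H^2_d$, and the processes $J^n:=\int_0^\cdot g(s,Y^n_s,Z^n_s)ds-\int_0^\cdot Z^n_s\cdot dB_s$ converge uniformly in probability to the same expression in $(Y,Z)$. By Skorokhod's lemma (see \cite[Proposition 2.2]{EK}),
\[
K^n_T-K^n_t=\sup_{s\in[t,T]}\big(L_s-\xi_n-J^n_T+J^n_s\big)^+.
\]
Hence $K^n$ converges uniformly in probability to some $K\in\mathcal{A}$, and $Y^n$ converges to $Y$ in the same sense. The equation and the condition $\int_0^T(Y^n-L)dK^n=0$ pass to these uniform limits.
\end{proof}

\begin{thebibliography}{99}\small

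\bibitem{BMO} K. Bahlali, B. Mezerdi, Y. Ouknine, Prevalence of backward stochastic differential equations with unique solution, J. Appl. Math. Stoch. Anal. 2004(2) (2004) 123--136.

\bibitem{BY} E. Bayraktar, S. Yao, Quadratic reflected BSDEs with unbounded obstacles, Stochastic Process. Appl. 122 (2012) 1155--1203.

\bibitem{BH06} P. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal value, Probab. Theory Related Fields 136 (2006) 604--618.

\bibitem{BH08} P. Briand, Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions, Probab. Theory Related Fields 141 (2008) 543--567.

\bibitem{BR} P. Briand, A. Richou, On the uniqueness of solutions to quadratic BSDEs with non-convex generators, arXiv:1801.00157.

\bibitem{C} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, Israel J. Math. 13 (1972) 255--260.

\bibitem{DHR} F. Delbaen, Y. Hu, A. Richou, On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions, Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011) 559--574.

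\bibitem{EK} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M. C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, Ann. Probab. 25 (1997) 702--737.

\bibitem{EH} E. H. Essaky, M. Hassani, General existence results for reflected BSDE and BSDE, Bull. Sci. Math. 135 (2011) 442--466.

\bibitem{FHT20} S. Fan, Y. Hu, S. Tang, On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions, C. R. Math. 358 (2020) 227--235.

\bibitem{FHT} S. Fan, Y. Hu, S. Tang, 1D nonlinear backward stochastic differential equations: a unified theory and applications, arXiv:2309.06233.

\bibitem{FHT25} S. Fan, Y. Hu, S. Tang, Uniqueness of adapted solutions to scalar BSDEs with Peano-type generators, arXiv:2510.21446.

\bibitem{J} G. Jia, Some uniqueness results for one-dimensional BSDEs with uniformly continuous coefficients, Statist. Probab. Lett. 79 (2009) 436--441.

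\bibitem{JP} G. Jia, S. Peng, On the set of solutions of a BSDE with continuous coefficient, C. R. Acad. Sci. Paris, Ser. I 344 (2007) 395--397.

\bibitem{JX} G. Jia, M. Xu, Construction and uniqueness for reflected BSDE under linear increasing condition, arXiv:0801.3718.

\bibitem{JY} G. Jia, Z. Yu, The equivalence between uniqueness and continuous dependence of solution for BSDEs with continuous coefficient, arXiv:0803.3660.

\bibitem{K} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab. 28 (2000) 558--602.

\bibitem{KLQT} M. Kobylanski, J.-P. Lepeltier, M. C. Quenez, S. Torres, Reflected BSDE with superlinear quadratic coefficient, Probab. Math. Statist. 22 (2002) 51--83.

\bibitem{LS97} J.-P. Lepeltier, J. San Mart\'in, Backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 32 (1997) 425--430.

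\bibitem{LS98} J.-P. Lepeltier, J. San Mart\'in, Existence for BSDE with superlinear-quadratic coefficient, Stochastics Stochastics Rep. 63 (1998) 227--240.

\bibitem{Li} A. Lionnet, Some results on general quadratic reflected BSDEs driven by a continuous martingale, Stochastic Process. Appl. 124 (2014) 1275--1302.

\bibitem{M} A. Matoussi, Reflected solutions of backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 34 (1997) 347--354.

\bibitem{O} W. Orlicz, Zur Theorie der Differentialgleichung $y'=f(x,y)$, Bull. Acad. Polon. Sci. S\'er. A (1932) 221--228.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990) 55--61.

\bibitem{V} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, Math. USSR Sb. 39 (1981) 387--403.

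\bibitem{W} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762.

\bibitem{Z} S. Zheng, Well-posedness of quadratic RBSDEs and BSDEs with one-sided growth restrictions, arXiv:2412.21172.

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, Math. USSR Sb. 22 (1974) 129--149.

\end{thebibliography}

\end{document}
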